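\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Relaxed models of amorphous carbon that keep their fit to diffraction data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model of amorphous carbon should reproduce diffraction data and also be a local minimum of the energy. Force Enhanced Atomic Refinement (FEAR) and related hybrid methods pursue both aims by combining the energy with a data penalty. We prove that this strategy has an accuracy floor. For any smooth finite-range potential, a nondegenerate amorphous model that is converged at low temperature misses the data after relaxation, by an amount that no weight, cell size or averaging removes. We then pass the floor by feeding back the misfit of the \textit{relaxed} structure. Under an explicit condition on the error of one run, repeated runs give a weighted set of exact local minima whose misfit falls geometrically. Under a condition on equilibrium fluctuations, $O(\log N)$ runs give a single $N$-atom local minimum with misfit $O(N^{-1/2})$. In a solvable class of landscapes the gap between penalty and feedback is proved at every temperature. All results are analytical.
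\end{abstract}

\maketitle

\section{Introduction}

Amorphous carbon serves in hard coatings, electrodes and molecular sieves, and its properties depend on a bonding network that bulk experiments do not resolve. Diffraction constrains this network but leaves it far from unique. Melt quenching (MQ) supplies the chemistry but makes no use of the measurement. A good model must draw on both.

Reverse Monte Carlo (RMC)~\cite{rmc} fits the data alone. An energy was added in hybrid RMC~\cite{hrmc}, experimentally constrained molecular relaxation~\cite{ecmr}, inverse simulated annealing~\cite{isa} and FEAR~\cite{fear}. Bhattarai, Pandey and Drabold~\cite{source} used FEAR to build 648-atom carbon models from 0.95 to 3.5~g/cm$^3$, aiming at structures that fit the data and are minima of a density functional (DFT) energy. Molecular augmented dynamics (MAD)~\cite{mad} has since reached 27,000 atoms with machine-learned potentials. It releases the data forces at the end of a run, and its authors leave its theoretical basis to future work. Wang \textit{et al.}~\cite{wang} benchmark hybrid RMC and FEAR without a final relaxation, and note earlier evidence that relaxation erases fitted correlations. Other approaches are reviewed in Ref.~\onlinecite{review}. We know of no guarantee on the fit after relaxation for any of these methods.

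Two older ideas are closest to our remedy. The first is to tune a bias potential by feedback~\cite{epsr,pitera,eds}. Those schemes match the data of the biased, unrelaxed system, and in the solvable class below they have the same floor as a penalty. The second is to score relaxed structures, as in basin hopping and related searches~\cite{wales,fpass}. This avoids the floor, but it costs a relaxation per move. If each move changes the data by $O(1/N)$, of order $N$ relaxations are needed.

In this paper we prove that the floor exists, and we give protocols that pass it with few relaxations. Section II describes the protocols and Section III the energy landscapes. Section IV proves the floor and the convergence theorems. Sections V and VI treat electronic and vibrational properties, and Section VII summarizes the results and their limits.

\section{Methodology}

Let $x$ denote the positions of $N$ atoms in a periodic cube of side $\ell$, at fixed number density $\rho=N/\ell^3$. The energy is $E(x)$, and $e=E/N$. The vector $D(x)\in\mathbb{R}^m$ holds $m$ computed data values, such as smoothed values of $g(r)$ or $S(Q)$, and $y$ holds the measured ones. We set $k_B=1$.

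A relaxation $R$ takes $x$ to a local minimum $Rx$, its inherent structure~\cite{sw}, with $E(Rx)\le E(x)$. We write
\[
d=D(Rx).
\]
The aim of Ref.~\onlinecite{source} is to make $d-y$ small.

A \textit{hybrid run} with target $t$ minimizes or samples
\begin{equation}
U_t(x)=E(x)+N\,\Phi\big(D(x)-t\big),
\label{U}
\end{equation}
where usually $\Phi(v)=w|v|^2/2$. Hybrid RMC and MAD have this form, with $t=y$.

FEAR has this form in the limit of small steps. Let an RMC move displace one atom with variance $\varsigma^2$ per coordinate, and accept it by the Metropolis rule for the weight $\exp(-\chi^2/2)$. To leading order its generator is $(\varsigma^2/2N)(\nabla^2-\frac12\nabla\chi^2\cdot\nabla)$~\cite{gm}. A descent step of size $h$ contributes $-h\nabla E\cdot\nabla$. A cycle of $M$ moves and one descent step therefore has generator
\[
h\left[T\nabla^2-\nabla\big(E+\tfrac12T\chi^2\big)\cdot\nabla\right],\qquad T=\frac{M\varsigma^2}{2Nh}.
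\]
This is Langevin sampling of Eq.~(\ref{U}) at temperature $T$.

We propose two protocols. In both, every model is fully relaxed with $E$ alone, so it is a local minimum by construction.

\textit{Target feedback.} Choose a radius $s>0$. Start from any relaxed model with data $d_0$ and weight $p_0=1$. Given the models $0,\dots,n$, put
\begin{equation}
\begin{gathered}
J_n=\sum_{j=0}^n p_j(d_j-y),\\
t_{n+1}=y-s\frac{J_n}{|J_n|},\qquad p_{n+1}=\frac{|J_n|}{s}.
\end{gathered}
\label{tf}
\end{equation}
Run the refinement with target $t_{n+1}$ and relax, which gives $d_{n+1}$. Stop if $J_n=0$. Only the input data file of an existing code changes. The update is a relative of Gilbert's algorithm~\cite{gilbert}.

\textit{Bias feedback.} Start from $\lambda_0=0$. Equilibrate at temperature $T$ with energy $E+N\lambda_n\cdot D$, relax with $E$, and record $d_n$. Then put
\begin{equation}
\lambda_{n+1}=\Pi\big[\lambda_n+\gamma(d_n-y)\big],
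\label{bf}
\end{equation}
where $\Pi$ projects onto a ball $|\lambda|\le\Lambda$. This is stochastic approximation~\cite{rm}. It differs from Refs.~\onlinecite{epsr,pitera,eds} in that the bias acts on $D$ while the error is read from $d$.

\section{Models}

\subsection{Finite-range potentials}

Let $X$ be the set of configurations with all separations at least $r_0>0$. Assume
\[
E=\sum_iV_i,\qquad ND=\sum_i\phi_i,
\]
where $V_i$ and $\phi_i$ are fixed functions of the atoms within $r_c$ of atom $i$. They are invariant under relabeling and have bounded derivatives up to second order on $X$. Smooth many-body potentials with a cutoff are of this kind.

Let $L$ bound the Hessian eigenvalues of $E$, and let $\Delta$ bound $|D(x)-D(x')|$ on $X$. Neither depends on $N$.

We assume that relaxed structures have all separations at least $r_1>r_0$, where $\frac{4\pi}{3}\rho r_1^3<1$. For carbon, $r_1=1.05$~\AA\ is below any bond length, and the product is $0.85$ at 3.5~g/cm$^3$. The whole density range of Ref.~\onlinecite{source} is thus allowed.

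Define the $3\times m$ matrices $Y_i=\nabla_i(ND)$ and
\[
G(x)=N^{-1}\sum_iY_i^{\top}Y_i .
\]
The displacement $u_i=Y_i\zeta$, with $\zeta\in\mathbb{R}^m$, changes $D$ by $G\zeta$ to first order, and $|u|^2=N\zeta^\top G\zeta$. We write it as $u=Y\zeta$.

The first lemma is a cut-and-paste argument of the kind used for thermodynamic limits~\cite{ruelle}.

\begin{lemma}
Let $\cP$ be a probability distribution on relaxed structures. There is an $N$-atom configuration with separations at least $r_1$ whose $e$, $D$ and $G$ equal their $\cP$-averages up to $O(N^{-1/5})$. Its forces vanish on all but $O(N^{4/5})$ atoms. The constants do not depend on $\cP$.
\end{lemma}

\pf Cut the cell into $q^3$ equal cubes, with $q$ of order $\ell^{2/5}$. For each cube draw an independent donor from $\cP$ and keep the donor's atoms in that cube.

Sum $1$, $V_i$, $\phi_i$ and $Y_i^\top Y_i$ over the kept atoms, evaluating each term in its donor. Each total has mean $N$ times its per-atom $\cP$-average. A cube holds $O(N/q^3)$ atoms, so each variance is $O(N^2/q^3)$. By Chebyshev's inequality, some draw has all totals within $O(Nq^{-3/2})=O(N^{4/5})$ of their means.

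Delete the $O(Nq/\ell)=O(N^{4/5})$ atoms within $r_1$ of a face. Restore the number $N$ by deleting or inserting $O(N^{4/5})$ atoms. Insertion at distance at least $r_1$ from all atoms is always possible, since fewer than $N$ balls of radius $r_1$ cannot cover the cell.

All but $O(N^{4/5})$ atoms now have the same surroundings within $2r_c$ as in their donor. Their site terms are unchanged and their forces vanish. Each remaining atom contributes a bounded amount. \epf

\subsection{Harmonic landscapes}

For exact comparisons we also use a finite set of minima $\alpha$, each with displacement coordinates $u$ and Hessian $H_\alpha>0$:
\begin{equation}
E=E_\alpha+\tfrac12u^\top H_\alpha u,\qquad D=d_\alpha+N^{-1}Y_\alpha^\top u .
\label{harm}
\end{equation}
Relaxation sets $u=0$. The energies $E_\alpha$ and data $d_\alpha$ are arbitrary. The \textit{compliance} of the data is the $m\times m$ matrix
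\[
C_\alpha=N^{-1}Y_\alpha^\top H_\alpha^{-1}Y_\alpha .
\]
At temperature $T$, and given $\alpha$, the vector $D-d_\alpha$ is Gaussian with covariance $TC_\alpha/N$. A bias $N\lambda\cdot D$ shifts its mean to $-C_\alpha\lambda$.

We speak of \textit{common compliance} if $C_\alpha=C$ for all $\alpha$, as for defects in a shared elastic medium~\cite{kanzaki}. The distribution of minima under the bias is then
\begin{equation}
\cP_\lambda(\alpha)\propto\cP_0(\alpha)\exp(-N\lambda\cdot d_\alpha/T),
\label{tilt}
\end{equation}
where $\cP_0$ is the MQ distribution. Table~\ref{tab} summarizes the results for this class.

\begin{table}[t]
\caption{Misfit of the relaxed model at large $N$, for common compliance, under the hypotheses of Theorems 3 and 4. Here $a_+$ bounds the configurational susceptibility and $c_-$ is the least eigenvalue of $C$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
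Method & $|d-y|$\\ \hline
Melt quench & $|r_{\rm MQ}|$\\
Penalty, any weight & $\ge|r_{\rm MQ}|/(1+a_+/c_-)$\\
Bias matched to unrelaxed data & $\ge|r_{\rm MQ}|/(1+a_+/c_-)$\\
Bias feedback, $O(\log N)$ runs & $O(N^{-1/2})$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Structural Properties}

\subsection{The accuracy floor of hybrid refinement}

Take a finite-range potential and the target $t=y$. Define
\[
F_T=-T\ln\Big(\ell^{-3N}\!\int_X\exp(-U_y/T)\,dx\Big),
\]
and $F_0=\inf U_y$. We call a run \textit{$(T,\varepsilon)$-converged} if its output satisfies $\av{U_y}\le F_T+\varepsilon N$.

Any configuration within $\varepsilon N$ of the minimum is $(0,\varepsilon)$-converged. Gibbs sampling is $(T,0)$-converged, because $(F_T-\av{U_y})/T$ is the relative entropy of the Gibbs distribution with respect to the uniform one.

\begin{theorem}
Fix $\delta,\sigma>0$. There are $\mu_*,T_*,\varepsilon_*>0$, independent of $N$, for which the following holds at all large $N$. Consider $(T,\varepsilon)$-converged runs with $T\le T_*$, $\varepsilon\le\varepsilon_*$, and any penalties obeying $0\le\Phi(v)\le2^N|v|^2$. Let $\cP$ be the distribution of the relaxed output of one such run, or any mixture of such distributions. If
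\[
\av{e}_{\cP}\ge e(z)+\delta\quad\text{and}\quad\av{G}_{\cP}\ge\sigma^2I
\]
for some relaxed structure $z$, then
\[
|\av{D}_{\cP}-y|>\mu_* .
\]
For small $\delta$ one may take $\mu_*=\sigma^2\delta/(64L\Delta)$.
\end{theorem}

The first hypothesis says that the model lies above some other minimum, for example the crystal. The second says that no combination of data values is insensitive to atomic displacements. The theorem applies even when a local minimum that fits $y$ exactly exists.

The mechanism is simple. Replacing a fraction $f$ of a well-fitting minimum by $z$ gains energy of order $f$. Strain repairs the fit at a cost of order $f^2$. The optimizer therefore prefers a strained structure, whose fit is lost on relaxation.

\medskip
\pf \textit{Step 1: constants.} For displacements $|\xi_i|\le\eta$ and $|\zeta|\le1$ that stay in $X$, Taylor's theorem gives a constant $K$, independent of $N$, such that
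\begin{align}
&Q(\xi,\zeta)\equiv D(x+\xi+Y\zeta)-D(x)-G\zeta,\nonumber\\
&|Q(\xi,\zeta)|\le K(\eta+|\zeta|^2),\label{taylor}\\
&|e(x+\xi+Y\zeta)-e(x+Y\zeta)|\le K\eta .\nonumber
\end{align}
For $v>0$ put $\zeta_0=4v/\sigma^2$. Choose $v_0$ so that, for $v\le v_0$, we have $K\zeta_0^2\le v/2$, $2\zeta_0\le1$, and $|Y_i\zeta|\le(r_1-r_0)/4$ whenever $|\zeta|\le2\zeta_0$. Set
\[
f=\min\Big\{\frac14,\frac{v_0}{2\Delta},\frac{\sigma^2\delta}{32L\Delta^2}\Big\},\quad v=2f\Delta,\quad\mu_*=\frac{f\Delta}{2}.
\]
Fix $\eta>0$ with $\eta\le(r_1-r_0)/4$ and $K\eta\le\min\{v/2,f\delta/8\}$. Write $\bar e=\av{e}_{\cP}$, and suppose that $|\av{D}_{\cP}-y|\le\mu_*$.

\textit{Step 2: splicing.} Apply Lemma 1 to the distribution that gives $z$ with probability $f$ and otherwise draws from $\cP$. For large $N$ the resulting $x$ satisfies
\[
e(x)\le\bar e-f\delta+o(1),\quad|D(x)-y|\le v,\quad G(x)\ge\tfrac12\sigma^2I .
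\]
All displacements used below keep $x$ in $X$.

\textit{Step 3: repairing the fit.} Fix $\xi$ with $|\xi_i|\le\eta$. For $|\zeta|\le\zeta_0$, Eq.~(\ref{taylor}) gives $|Q|\le v$. The continuous map
\[
\zeta\mapsto G^{-1}\big[y-D(x)-Q(\xi,\zeta)\big]
\]
therefore sends the ball $|\zeta|\le\zeta_0$ into itself. By Brouwer's theorem it has a fixed point $\zeta_\xi$, and $D(x+\xi+Y\zeta_\xi)=y$.

Since $|G\zeta_\xi|\le2v$, we have $\zeta_\xi^\top G\zeta_\xi\le8v^2/\sigma^2$. The term of $E$ linear in $Y\zeta_\xi$ is $o(N)$, because only $o(N)$ atoms feel a force. The repair thus raises $e$ by at most
\[
4Lv^2/\sigma^2+K\eta+o(1)\le\tfrac58f\delta+o(1).
\]
If $|\zeta-\zeta_\xi|\le2^{-N}$, the penalty is $O(N2^{-N})$. For all such $\zeta$ and large $N$,
\begin{equation}
U_y(x+\xi+Y\zeta)\le N(\bar e-f\delta/4).
\label{trial}
\end{equation}

\textit{Step 4: entropy.} Let $Z=\int_X\exp(-U_y/T)\,dx$ and $\Omega=4\pi\eta^3/3$. For fixed $\zeta$, the map $\xi\mapsto x+\xi+Y\zeta$ preserves volume, and the $N!$ relabelings of its image are disjoint. Hence
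\[
Z\ge N!\int\exp[-U_y(x+\xi+Y\zeta)/T]\,d\xi .
\]
Average this over $|\zeta|\le2\zeta_0$. For each $\xi$, Eq.~(\ref{trial}) holds on a fraction at least $2^{-mN}$ of that ball. With $N!\ge(N/3)^N$ we obtain
\[
F_T\le N(\bar e-f\delta/4+T\Sigma),\qquad\Sigma=\ln\frac{3\cdot2^m}{\rho\Omega}>0 .
\]
For $T=0$ this follows directly from Eq.~(\ref{trial}).

\textit{Step 5: contradiction.} Take $T_*=f\delta/(16\Sigma)$ and $\varepsilon_*=f\delta/16$. Since $E(Rx')\le E(x')\le U_y(x')$ for any output $x'$, every run has mean relaxed energy per atom at most $\bar e-f\delta/8$. Averaging over the mixture gives $\bar e\le\bar e-f\delta/8$, which is impossible. \epf

\subsection{Convergence and stability of feedback}

Theorem 1 concerns runs aimed at $y$. Moving the target removes the obstruction. The next result assumes neither equilibrium nor a finite range, so it applies to FEAR with DFT forces and steps of any size.

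\begin{theorem}
Suppose that for every target with $|t-y|=s$, an independent run followed by relaxation gives $\av{|d-t|}\le\tau<s$. Then the local minima produced by Eq.~(\ref{tf}) satisfy
\[
\Big\langle\Big|\frac{\sum_{j\le n}p_jd_j}{\sum_{j\le n}p_j}-y\Big|\Big\rangle\le\Big(\frac{\tau}{s}\Big)^n|d_0-y| .
\]
\end{theorem}

\pf By construction $J_n=p_{n+1}(y-t_{n+1})$, so
\[
J_{n+1}=p_{n+1}(d_{n+1}-t_{n+1}).
\]
Given the past, $\av{|J_{n+1}|}\le(\tau/s)|J_n|$. Iterate, and note that $\sum_jp_j\ge1$. \epf

The hypothesis follows from properties of the landscape, which may be anharmonic.

\begin{proposition}
Take $\Phi(v)=w|v|^2/2$ and a target $t$. Suppose there are $c,\beta,\varepsilon\ge0$ and a local minimum $x_t$ such that every output $x$ of the run obeys
\begin{align}
|D(x)-d|^2&\le2c\,[e(x)-e(Rx)],\label{stiff}\\
U_t(x_t)/N&\le e(Rx)+\beta|d-t|+\varepsilon,\label{reach}
\end{align}
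and that $\av{U_t}\le U_t(x_t)+\varepsilon N$. Then, with $c'=c+1/w$,
\begin{equation}
\av{|d-t|}\le2c'\beta+2\sqrt{c'\varepsilon}.
\label{tau}
\end{equation}
\end{proposition}

\pf By Eq.~(\ref{stiff}) and the Cauchy--Schwarz inequality,
\[
U_t(x)/N\ge e(Rx)+|d-t|^2/(2c').
\]
Average this and use the other two hypotheses. The quantity $\tau=\av{|d-t|}$ then obeys $\tau^2\le2c'\beta\tau+4c'\varepsilon$, which implies Eq.~(\ref{tau}). \epf

Equation (\ref{stiff}) says that relaxation must release energy in order to change the data. Equation (\ref{reach}) says that $t$ is attained by a minimum, and that the energy of minima falls with slope at most $\beta$ away from $t$. Both the floor of Theorem 1 and the bound (\ref{tau}) are a compliance times a slope. Feedback converges whenever the bound is smaller than the radius $s$ on which these conditions hold.

Theorem 2 fits the data with an ensemble. For a single model we use bias feedback. Let averages refer to equilibrium with energy $E+N\lambda\cdot D$, and define
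\[
\bar d(\lambda)=\av{d},\qquad b=\av{D\,|\,Rx}-d .
\]
Thus $b$ is the mean vibrational shift of the data within one basin. Put
\[
A(\lambda)=\frac NT\Cov(d),\qquad A_b(\lambda)=\frac NT\Cov(b).
\]

\begin{theorem}
Suppose that on the ball $|\lambda|\le\Lambda$
\begin{equation}
a_-I\le A\le a_+I,\qquad A_b\le\theta^2A,
\label{cond}
\end{equation}
with $a_->0$ and $0\le\theta<1$. Put $b_\pm=(1\pm\theta)a_\pm$. Suppose the ball contains $\lambda_*$ with $\bar d(\lambda_*)=y$; this is automatic if $|\bar d(0)-y|\le b_-\Lambda$. Then Eq.~(\ref{bf}) with $\gamma=b_-/b_+^2$ gives
\begin{equation}
\av{|d_n-y|^2}\le b_+^2\Lambda^2\kappa^n+\frac{2ma_+T}{N},
\label{rate}
\end{equation}
where $\kappa=1-b_-^2/b_+^2$.
\end{theorem}

The bounds on $A$ say that the relaxed data have ordinary $N^{-1/2}$ fluctuations. The bound on $A_b$ says that the vibrational shift varies less between basins than the relaxed data do. The shift itself may be large, and the basins may be anharmonic. With constants independent of $N$, a single exact minimum with misfit $O(N^{-1/2})$ is reached in $O(\log N)$ runs.

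\medskip
\pf Differentiating the Gibbs average and conditioning on $Rx$ gives
\[
B\equiv-\frac{\partial\bar d}{\partial\lambda}=\frac NT\Cov(d,D)=A+\frac NT\Cov(d,b).
\]
By the Cauchy--Schwarz inequality and Eq.~(\ref{cond}),
\[
\Big|u^\top\frac NT\Cov(d,b)\,u'\Big|\le\theta\,(u^\top Au)^{1/2}(u'^\top Au')^{1/2}.
\]
Hence $u^\top Bu\ge b_-|u|^2$ and $\|B\|\le b_+$, so
\[
\|I-\gamma B\|^2\le1-2\gamma b_-+\gamma^2b_+^2=\kappa .
\]
The map $\Psi(\lambda)=\lambda+\gamma[\bar d(\lambda)-y]$ thus has Lipschitz constant $\sqrt\kappa$ on the ball, and $\Pi\Psi$ has a unique fixed point there.

If $\bar d\ne y$ at this point, the point lies on the boundary and $\lambda\cdot(\bar d-y)>0$. On the boundary, however,
\[
\lambda\cdot[\bar d(\lambda)-y]\le\Lambda|\bar d(0)-y|-b_-\Lambda^2 .
\]
This proves the existence claim.

Given $\lambda_n$, the noise $d_n-\bar d(\lambda_n)$ has mean zero and mean square at most $ma_+T/N$. Projection does not increase distances, so
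\[
\av{|\lambda_{n+1}-\lambda_*|^2}\le\kappa\av{|\lambda_n-\lambda_*|^2}+\gamma^2ma_+T/N .
\]
Since $\gamma^2/(1-\kappa)=b_+^{-2}$, iteration gives
\begin{equation}
\av{|\lambda_n-\lambda_*|^2}\le\kappa^n\Lambda^2+\frac{ma_+T}{Nb_+^2}.
\label{lam}
\end{equation}
Finally $|\bar d(\lambda_n)-y|\le b_+|\lambda_n-\lambda_*|$. Adding the noise gives Eq.~(\ref{rate}). \epf

\subsection{Comparison at equal temperature}

For common compliance, $b=-C\lambda$ is the same in every basin, so Theorem 3 applies with $\theta=0$. In this class the floor of the penalty method holds at every temperature. Let $r_{\rm MQ}=\bar d(0)-y$.

\begin{theorem}
Let the eigenvalues of the common compliance lie in $[c_-,c_+]$ with $c_->0$, and let $A(\lambda)\le a_+I$ for all $\lambda$. Sample $U_y$ with $\Phi(v)=w|v|^2/2$, at any $w>0$ and $T>0$, and relax. Then there is a vector $r$ with
\[
|r|\ge\frac{|r_{\rm MQ}|}{1+a_+/c_-},\qquad\av{|d-y-r|^2}\le\frac{c_+}{c_-}\frac{ma_+T}{N}.
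\]
\end{theorem}

\pf Put $W=(C+I/w)^{-1}$ and $|v|_W^2=v^\top Wv$. The Gaussian integral over $u$ shows that minimum $\alpha$ has probability proportional to
\begin{equation}
\cP_0(\alpha)\exp\big(-N|d_\alpha-y|_W^2/2T\big).
\label{screen}
\end{equation}
Strain thus screens the weight: $\|W\|\le1/c_-$ however large $w$ is.

As in the comparison of restraints with linear biases~\cite{roux}, introduce the convex function
\[
\psi(\lambda)=\frac TN\ln\sum_\alpha\cP_0(\alpha)\exp[-N\lambda\cdot(d_\alpha-y)/T].
\]
Its gradient is $y-\bar d$ and its Hessian is $A$. The function $\psi+\frac12\lambda^\top W^{-1}\lambda$ has a minimum $\hat\lambda$, at which $\hat\lambda=Wr$ with $r=\bar d(\hat\lambda)-y$.

Let $\bar A$ be the average of $A$ along the segment from $0$ to $\hat\lambda$. Then $r=r_{\rm MQ}-\bar A\hat\lambda$, so $r_{\rm MQ}=(I+\bar AW)r$. This gives the first bound.

Completing the square turns Eq.~(\ref{screen}) into a constant times $\cP_{\hat\lambda}(\alpha)\exp(-N|d_\alpha-y-r|_W^2/2T)$. Reweighting by a decreasing function of a random variable cannot raise its mean. Hence
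\[
\av{|d-y-r|_W^2}\le\|W\|\,ma_+T/N .
\]
The condition number of $W$ is at most $c_+/c_-$, which gives the second bound. \epf

A linear bias tuned so that $\av{D}=y$ satisfies $\bar d-C\lambda=y$. This is the equation for $\hat\lambda$ with $W=C^{-1}$, so that method obeys the same lower bound.

The hypotheses can all hold with constants independent of $N$. Take $m=1$ and $N$ two-state centers $\alpha_i\in\{0,1\}$ with a common compliance, $d_\alpha=N^{-1}\sum_i\alpha_i$, and $E_\alpha=N\beta d_\alpha$ with $\beta>0$. Then $\bar d=1/[1+\exp((\beta+\lambda)/T)]$ and $A=\bar d(1-\bar d)/T$. For every $y\in(0,1)$ other than the MQ value, bias feedback converges and the penalty method does not.

\section{Electronic Density of States}

A good fit is of little use if it distorts properties that were not fitted. For common compliance, bias feedback distorts the MQ ensemble as little as the data allow. By Eq.~(\ref{tilt}), $\cP_*=\cP_{\lambda_*}$ minimizes the relative entropy to $\cP_0$ among all distributions of minima with $\av{d}=y$~\cite{csiszar,pitera}.

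Since $\psi$ has Hessian $A$, the relative entropy of $\cP_\lambda$ to $\cP_*$ is at most $Na_+|\lambda-\lambda_*|^2/2T$. By Eq.~(\ref{lam}) and convexity, the output of run $n$ has relative entropy to $\cP_*$ at most
\[
\frac m2+\frac{Na_+\Lambda^2\kappa^n}{2T}.
\]
This is at most $m$ after $O(\log N)$ runs. By the entropy inequality, an event of probability $p$ under $\cP_*$ then has probability at most $(m+\ln2)/\ln(1/p)$ in the output.

Every quantity that self-averages under $\cP_*$ therefore takes its least-biased value in the single output model as $N\to\infty$. This applies to the broadened electronic density of states, the $sp^2/sp^3$ ratio and the ring statistics whenever they self-average. It does not make the inversion unique.

\section{Vibrational Properties}

The compliance is a sum over vibrational modes, each weighted by $\omega^{-2}$. It can be reduced by evaluating the data after a few relaxation steps, an idea known as unrolled optimization~\cite{domke}. This helps when $2c'\beta$ is too large for Theorem 2.

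Let $R_k$ denote $k$ steepest-descent steps of size $1/L$, and replace $D$ by $D\circ R_k$ in Eq.~(\ref{U}). Its gradient costs $k$ force calls and $k$ Hessian-vector products. Since $R_k$ fixes local minima, Proposition 1 holds unchanged with $D(R_kx)$ in Eq.~(\ref{stiff}).

\begin{proposition}
Consider a harmonic landscape with $H_\alpha\le LI$ and compliances that may differ between minima. Let $\omega_{\max}$ be the frequency corresponding to $L$. Suppose that for every $\alpha$, unit vector $\hat n$ and $\nu>0$, the modes with $\omega\le\nu\omega_{\max}$ contribute at most $c_D\nu^3$ to $\hat n^\top C_\alpha\hat n$. Then, for $k\ge1$, Eq.~(\ref{stiff}) holds for $D\circ R_k$ with
\[
c=\tfrac34\sqrt\pi\,c_D\,(2k)^{-3/2}.
\]
\end{proposition}

The hypothesis is Debye counting with a contribution $O(1/N)$ per mode. It allows acoustic modes and needs no spectral gap.

\medskip
\pf Here $D(R_kx)-d_\alpha=N^{-1}Y_\alpha^\top(I-H_\alpha/L)^ku$. By the Cauchy--Schwarz inequality, the square of its component along $\hat n$ is at most
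\[
2[e(x)-e(Rx)]\int(1-\nu^2)^{2k}\,d\mu(\nu),
\]
where $\mu$ is the distribution of $\hat n^\top C_\alpha\hat n$ over $\nu=\omega/\omega_{\max}\le1$. Bound the integrand by $\exp(-2k\nu^2)$, integrate by parts, and use $\mu([0,\nu])\le c_D\nu^3$. The integral is at most
\[
4kc_D\int_0^\infty\nu^4\exp(-2k\nu^2)\,d\nu=\tfrac34\sqrt\pi\,c_D(2k)^{-3/2}.
\]
\epf

Under the remaining hypotheses of Proposition 1, one run now gives a single minimum with misfit $O(k^{-3/2}+w^{-1}+\sqrt\varepsilon)$, uniformly in $N$. The condition $\tau<s$ of Theorem 2 can then be met for any fixed $s>0$.

\section{Conclusions}

The goal set in Ref.~\onlinecite{source} is a local minimum that fits the data. We have shown that converging a penalized energy stops short of this goal, because strain supplies part of the fit. Feedback from the relaxed structure removes the floor under explicit conditions. It gives geometric convergence for an ensemble, and misfit $O(N^{-1/2})$ for a single model after $O(\log N)$ relaxations.

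These results have limits. Theorem 1 assumes a finite-range potential, large cells and convergence at low temperature, and its constants are not optimized. It gives no numerical bound for the published 648-atom DFT models, whose floor may lie below the experimental error. Theorems 2 and 3 count runs and do not bound the duration of a run. Their hypotheses can be estimated from simulation output, but we have not verified them for a carbon potential, and we offer no new atomic coordinates.

\section*{Data availability}
No simulations were performed and no data were generated.

\end{document}
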